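# Field-dependent roughness amplitude of moving domain walls: exact bounds from the velocity-field curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domain walls in Pt/Co/Pt films are rougher at lower fields. This has been accounted for by assuming that their fluctuations at the Larkin scale grow as $1/H$. We show that a diverging roughness amplitude can arise with no field-dependent parameter. For a quenched Edwards-Wilkinson wall in a slowly ramped field gradient, we prove that the amplitude $A$ of the thermal roughness regime obeys $A\ge(3\Delta/16c)\,d\ln v/df$. Here $v(f)$ is the velocity-field curve, $c$ is the stiffness, and $\Delta$ measures the random-field part of the disorder, which may be arbitrarily weak. The bound holds at any temperature. It makes $A$ unbounded as $v\to0$, whereas the roughness at the Larkin scale stays bounded. For purely random-bond disorder we prove a bound of the same form, which is too weak to give a divergence as $H\to0$. In that case we give only a scaling estimate, $A\sim H^{-3/4}$, which matches the amplitude implied by the published fits.

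## I. Introduction

A domain wall in a thin magnetic film moves under the combined action of the field, its elasticity, quenched disorder and thermal noise. Well below the depinning field it creeps, with $\ln v\sim-H^{-\mu}$, and $\mu=1/4$ is observed in Pt/Co/Pt [1]. Its geometry is described by the roughness function $B(r)$, the mean squared difference of positions at distance $r$. Three regimes are expected [2,3]. The equilibrium exponent $\zeta_{\rm eq}=2/3$ applies below the activation length $\ell_{\rm opt}$, the depinning exponent $\zeta_{\rm dep}=5/4$ up to the avalanche length $\ell_{\rm av}$, and the thermal exponent $\zeta_{\rm th}=1/2$ beyond it.

Cortés Burgos *et al.* [4] measured the field dependence of $B(r)$ in Pt/Co/Pt. They found a nearly constant exponent $\zeta\approx0.74$ and an amplitude compatible with $B_0\sim H^{-7/8}$. Following Ref. [5], they interpreted the exponent as a crossover between the last two regimes. To reproduce the amplitude, they postulated that the wall displacement at the Larkin length varies as $1/H$.

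More recently, de Geus, Rosso and Wyart argued that $\ell_{\rm av}\sim T^{-\nu_{\rm dep}}$, with $\nu_{\rm dep}=4/3$ for a line [6]. Russo *et al.* confirmed this in simulations at one fixed field [7]. These results rest on scaling arguments and numerics. To our knowledge, no exact relation between the roughness amplitude and the velocity-field curve is available in the creep regime.

Here we derive such a relation from the equation of motion. The idea of bounding fluctuations by the response to a change of the disorder goes back to Schwartz and Soffer [8] and to Chayes *et al.* [9]. Narayan and Fisher applied it to the exponents of zero-temperature depinning [10], and related fluctuation-response inequalities exist for stochastic dynamics [11,12]. For a moving wall, one must also know how much of the disorder behind the wall still affects its shape. Our main step is to express this depth exactly through the slope of the velocity-field curve.

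Section II defines the model and Sec. III states the bounds, which are proved in Secs. IV and V. Section VI treats the crossover between regimes and the scaling estimates. Sections VII and VIII contain the discussion and the conclusion. Technical estimates are given in two appendices.

## II. Model details

The wall position $u_x(t)$, with $x\in\mathbb Z$, obeys

$$
\partial_tu_x=c\nabla^2u_x+\rho t-gu_x+F_x(u_x)+\eta_x(t).\tag{1}
$$

Here $\nabla^2$ is the lattice Laplacian, and $\eta$ is Gaussian noise with covariance $2T\delta_{xx'}\delta(t-t')$. The applied field $\rho t-gu$ is ramped at rate $\rho>0$ and has a gradient $g>0$. This is the usual drive by a moving parabolic well [13]. It imposes the velocity $v=\rho/g$ and the observation length $\ell=\sqrt{c/g}$.

The pinning force is built from unit cells centered at $y_{xk}=k+\theta_x$, with $k\in\mathbb Z$:

$$
F_x(u)=\sum_k\left[a_{xk}\,\varphi(u-y_{xk})+\alpha\,b_{xk}\,\varphi'(u-y_{xk})\right].\tag{2}
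$$

The cubic B-spline $\varphi\ge0$ is even, is $C^2$, and vanishes outside $(-2,2)$. It satisfies $\sum_k\varphi(u-y_{xk})=1$ and $\sum_ky_{xk}\varphi(u-y_{xk})=u$. The offsets $\theta_x$ are uniform on $[0,1)$, so the disorder is statistically invariant under shifts of $u$. All the variables $\theta$, $a$ and $b$ are independent.

The first term in Eq. (2) is a random field. The second derives from a short-range potential, and is random-bond disorder of strength $\alpha$. Either term may be absent. The amplitudes have even, compactly supported $C^1$ densities $p_a$ and $p_b$, with finite Fisher informations

$$
\frac1\Delta=\int\frac{(p_a')^2}{p_a}\,da,\qquad I=\int\frac{(p_b+b\,p_b')^2}{p_b}\,db.\tag{3}
$$

For nearly Gaussian $p_a$, $\Delta$ is close to the variance of $a$, which is the integral of the force correlator. We denote by $F_*$ a uniform bound on the sum of the absolute values of the terms in Eq. (2), and by $F_1$ a bound on $|F_x'|$.

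We study the steady state reached by a wall that starts far behind the well. It exists for every $T\ge0$ (Appendix A). Averages over disorder and noise are written $\langle\cdot\rangle$, and we define

$$
m(t)=\langle u_x(t)\rangle=vt-\frac fg,\qquad w^2=\langle(u_x-m)^2\rangle,\qquad A=\frac{2w^2}{\ell}.\tag{4}
$$

Thus $f$ is the field at the mean position of the wall, and is proportional to $H$. It satisfies $0\le f\le v+F_*$.

The function $B(r)=\langle(u_{x+r}-u_x)^2\rangle$ saturates at $2w^2$. In a thermal regime $B(r)=A\ell(1-e^{-r/\ell})$, so $A$ is the coefficient in $B(r)\simeq Ar$. The proofs do not assume this form.

The large-scale limit is $\rho\to0$ at fixed $v$. If $A$ stays finite, the fluctuations $gw$ of the field along the wall vanish in this limit. We take the resulting relation between $v$ and $f$ as the velocity-field curve.

## III. Bounds on the roughness amplitude

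### A. Disorder with a random-field component

Fix $T\ge0$, $\alpha\ge0$ and $0<v_1<v_2$. Suppose that $A\le A_{\max}$ for all $v\in[v_1,v_2]$ along a sequence $\rho\to0$. If no such finite bound exists, the wall is already rougher than any thermal wall. Since $f$ is bounded, we can pass to a subsequence on which

$$
\frac1\kappa=\lim_{\rho\to0}\frac{f(v_2)-f(v_1)}{\ln(v_2/v_1)}\tag{5}
$$

exists. Our main result is that this limit is positive and that

$$
\boxed{A_{\max}\ge\frac{3\Delta}{16c}\,\kappa.}\tag{6}
$$

Where the large-scale limits of $A$ and $f$ are locally uniform and smooth, the interval can be shrunk to give $A\ge(3\Delta/16c)\,d\ln v/df$. Appendix B proves a similar bound for $B(r)$ at $r=10\ell$.

Equation (6) has three direct consequences.

1. Since $f(v_1)\ge0$, we have $A_{\max}\ge3\Delta\ln(v_2/v_1)/[16c(v_2+F_*)]$. The amplitude is therefore unbounded as $v_1\to0$, whatever the velocity law.
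2. Taking $v_1=v_2/e$ gives $A_{\max}\ge3\Delta/[16c\,f(v_2)]$. Within a factor $e$ of any velocity, the amplitude reaches at least a constant times $1/H$.
3. If the wall obeys the creep law $\ln v={\rm const}-(T_d/T)(f_d/f)^\mu$, the local form of the bound reads

$$
A\ge\frac{3\mu\Delta}{16c f_d}\,\frac{T_d}{T}\left(\frac{f_d}{f}\right)^{1+\mu}.\tag{7}
$$

The random field need not be the disorder that controls the creep. In a range of fields where random-bond pinning sets $\mu=1/4$, Eq. (7) grows as $H^{-5/4}$.

The constant in Eq. (6) is close to the best possible. At $T=0$ and large velocity, perturbation theory gives $A={\rm Var}(a)/(2cv)$ and $\kappa=1/v$ [2]. This indicates that $3/16$ cannot be raised above $1/2$.

### B. Purely random-bond disorder

Now let $a=0$ and $T>0$, and suppose that $A\le A_{\max}$ on a rectangle $[v_1,v_2]\times[\alpha_1,\alpha_2]$, with $\alpha_1>0$. Define $1/\kappa$ as in Eq. (5), with the quotient averaged uniformly over $\ln\alpha$. Define $f_\alpha$ as the absolute value of the limit of

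$$
\frac{f(\alpha_2)-f(\alpha_1)}{\ln(\alpha_2/\alpha_1)},
$$

averaged uniformly over $\ln v$. This is the sensitivity of the field to the pinning strength at fixed velocity. If $f_\alpha>0$, then $1/\kappa>0$ and

$$
A_{\max}\ge\frac{f_\alpha^3}{16c\,I F_*\ln(4F_*/f_\alpha)}\,\kappa.\tag{8}
$$

For Arrhenius motion at a given field, $\kappa\propto1/T$ while $f_\alpha$ remains of order $f$. Equation (8) then forces the amplitude to grow at least as $1/T$ on cooling. It gives no divergence as $H\to0$, because $f_\alpha$ decreases with the field.

### C. Short scales

Let $w_>^2$ be the contribution to $w^2$ from wave vectors $q_0\le|q|\le\pi$, and let $\hat q=2\sin(q_0/2)$. For both kinds of disorder, and for all $v$ and $g$, Appendix A shows that

$$
w_>\le\frac{F_*}{c\hat q^2}+\left(\frac{T}{c\hat q^2}\right)^{1/2}.\tag{9}
$$

This is a Larkin-type estimate, and it is independent of the field. At fixed microscopic parameters, the roughness at the Larkin scale therefore cannot diverge as $1/H$. Any divergence must come from long wavelengths.

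## IV. Response of the moving wall

We work at finite time and take $t\to\infty$ afterwards. Let

$$
\xi(t)=\int_{-\infty}^te^{(t-s)(c\nabla^2-g)}\eta(s)\,ds,\qquad u^-_x(t)=vt-\frac{v+F_*}{g}+\xi_x(t).\tag{10}
$$

The function $u^-$ solves Eq. (1) with $F$ replaced by $-F_*$. Let $\tilde u$ solve Eq. (1) with $\tilde u(0)=u^-(0)$, an initial condition that is independent of the disorder. Define

$$
f_t=\rho t-g\langle\tilde u_0(t)\rangle,\qquad w_t^2={\rm Var}\,\tilde u_0(t).
$$

Appendix A shows that $\tilde u\le u$, and that $f_t\to f$ and $w_t\to w$ boundedly.

The Green function $G_x(s)=\partial\tilde u_0(t)/\partial\tilde u_x(s)$ solves the linearized equation, whose off-diagonal coefficients are nonnegative. Hence

$$
0\le G_x(s)\le e^{F_1(t-s)}\left(e^{(t-s)c\nabla^2}\right)_{0x}.\tag{11}
$$

Positivity is the linear form of the no-passing rule [14]. The upper bound justifies the sums and differentiations below.

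A small additional force $\delta F_x(s)$, evaluated along the trajectory, changes $g\langle\tilde u_0(t)\rangle$ by

$$
\mathcal R[\delta F]=g\Big\langle\sum_x\int_0^tG_x(s)\,\delta F_x(s)\,ds\Big\rangle.\tag{12}
$$

The functional $\mathcal R$ is linear and positive. We now determine how its weight is spread along the wall and behind it.

*Along the wall.* We use the statistical tilt symmetry [2,10]. Let $\phi_x$ be deterministic and of at most linear growth. Then $\tilde u+\phi$ solves Eq. (1) with the initial condition shifted by $\phi$, an extra force $g(1-\ell^2\nabla^2)\phi$, and the disorder $F_x(\cdot-\phi_x)$. This disorder has the same law as $F$. To first order in $\phi$,

$$
\phi_0=\sum_x\langle G_x(0)\rangle\phi_x+\mathcal R[(1-\ell^2\nabla^2)\phi].
$$

The inverse of $1-\ell^2\nabla^2$ has the kernel $\chi_x=\tanh(\omega/2)e^{-\omega|x|}$, where $2\sinh(\omega/2)=1/\ell$. Choose first $\phi=1$, and then $\phi=\chi*h$ for a static force $h_x\ge0$. This gives

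$$
\mathcal R[1]=1-\sum_x\langle G_x(0)\rangle,\qquad\mathcal R[h]\le\sum_x\chi_xh_x.\tag{13}
$$

In particular, $\mathcal R[|x|]\le1/\sinh\omega\le\ell$.

*Behind the wall.* Write $m=m(t)$ and define

$$
z_x(s)=g\,[m-\tilde u_x(s)].
$$

In field units, this is the depth of the point visited at time $s$ behind the mean position at time $t$. Changing $g$ at fixed $\rho$ applies a force proportional to $-\tilde u$, so

$$
\partial_g\langle\tilde u_0(t)\rangle=-\frac1g\mathcal R[\tilde u]+\sum_x\langle G_x(0)\,\partial_g\tilde u_x(0)\rangle.
$$

At fixed $\rho$ we also have $D_t\equiv\partial f_t/\partial\ln v=-g\,\partial_gf_t$. Combining these relations with Eq. (13) gives, for any constant $\lambda$,

$$
\mathcal R[\lambda-z]=\lambda-D_t+(f-f_t)+g\sum_x\Big\langle G_x(0)\Big[g\,\partial_g\tilde u_x(0)+m-\frac\lambda g\Big]\Big\rangle.\tag{14}
$$

The last square bracket is Gaussian. Its variance does not depend on $t$, and its mean is $vt+O(1)$. Its negative part thus has expectation $O(e^{-Ct^2})$ for some $C>0$, which beats the factor $e^{F_1t}$ in Eq. (11). Therefore

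$$
\mathcal R[\lambda-z]\ge\lambda-D_t-\epsilon_t,\tag{15}
$$

where $\epsilon_t\to0$ boundedly on compact ranges of $g>0$ and $\alpha$. The mean depth of the response is at most the slope $\partial f/\partial\ln v$.

## V. From response to roughness

### A. Fluctuation-response inequalities

Label the cells by $j=(x,k)$. For the random-field amplitudes set

$$
s_j=-\frac{p_a'(a_j)}{p_a(a_j)},\qquad\partial_j=\frac{\partial}{\partial a_j},\qquad J=\frac1\Delta.
$$

For the random-bond amplitudes set

$$
s_j=-1-\frac{b_jp_b'(b_j)}{p_b(b_j)},\qquad\partial_j=b_j\frac{\partial}{\partial b_j},\qquad J=I.
$$

In both cases $\langle s_j\rangle=0$ and $\langle s_j^2\rangle=J$, and integration by parts gives $\langle Xs_j\rangle=\langle\partial_jX\rangle$.

Only the cells that the wall has visited need to be counted, as in the sequential Cramér-Rao inequality [15]. Let $\tau_j$ be the first time $s\ge0$ at which $|\tilde u_x(s)-y_j|\le2$. The trajectory up to $\tau_j$, and $\tau_j$ itself, do not depend on the amplitudes in cell $j$. For coefficients $K_j$ that depend only on the offsets, put

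$$
Z=\sum_jK_js_j\,\mathbf 1_{\tau_j\le t},\qquad\delta F=\sum_jK_j\,\partial_jF.
$$

The terms of $Z$ are orthogonal. Indeed, the event $\tau_i\le\tau_j\le t$ does not depend on cell $j$, so averaging $s_j$ gives zero. On the event $\tau_j<\tau_i\le t$ we average $s_i$ instead.

Moreover, $\partial_j\tilde u_0(t)=0$ when $\tau_j>t$. Integration by parts thus gives $g\langle\tilde u_0(t)Z\rangle=\mathcal R[\delta F]$. Since $\langle Z\rangle=0$, the Cauchy-Schwarz inequality yields

$$
|\mathcal R[\delta F]|\le g\,w_t\Big(J\sum_j\langle K_j^2\,\mathbf 1_{\tau_j\le t}\rangle\Big)^{1/2}.\tag{16}
$$

For $T>0$ we can also integrate by parts in the thermal noise, with $Z=(2T)^{-1}\sum_x\int_0^t\delta F_x\,\eta_x\,ds$ in the Itô sense. For any nonanticipating $\delta F$ this gives [12]

$$
|\mathcal R[\delta F]|\le g\,w_t\Big(\frac1{2T}\sum_x\int_0^t\langle\delta F_x(s)^2\rangle\,ds\Big)^{1/2}.\tag{17}
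$$

To count visited cells we introduce the overshoot of the steady wall,

$$
\psi_x^*=\sup_{s\le t}u_x(s)-m(t),\qquad W=3+\langle(\psi_x^*)_+^4\rangle^{1/4},\tag{18}
$$

where $X_+=\max(X,0)$. The law of $\psi^*_x$ does not depend on $x$ or $t$. Appendix B shows that $W$ is finite, and that $gW\to0$ uniformly as $\rho\to0$ whenever $A\le A_{\max}$.

We also use the inequality

$$
\sum_x(X-\beta|x|)_+^3\le X_+^3+\frac{X_+^4}{2\beta}\le\frac{(X+\beta/2)_+^4}{2\beta},\qquad\beta>0.\tag{19}
$$

### B. Proof of Eq. (6)

For $\lambda>0$, perturb the random-field amplitudes with $K_j=K_x(y_j)$, where

$$
K_x(y)=\left[4\lambda+g(y-m)-\lambda|x|/\ell\right]_+.\tag{20}
$$

The spline is nonnegative and reproduces linear functions, so $\delta F\ge4\lambda-z-\lambda|x|/\ell$. Positivity of $\mathcal R$, with Eqs. (13) and (15), then gives

$$
\mathcal R[\delta F]\ge3\lambda-D_t-\epsilon_t.\tag{21}
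$$

A visited cell has $y_j\le m+\psi_x^*+2$. As $K_x$ is nondecreasing, we can bound the sum over $k$ by an integral up to $m+\psi_x^*+3$. Using Eq. (19) and the triangle inequality,

$$
\begin{aligned}
\sum_j\langle K_j^2\mathbf 1_{\tau_j\le t}\rangle
&\le\frac1{3g}\sum_x\left\langle\left[4\lambda+g(\psi_0^*+3)-\lambda|x|/\ell\right]_+^3\right\rangle\\
&\le\frac{\ell}{6g\lambda}\left(4\lambda+\frac\lambda{2\ell}+gW\right)^4.
\end{aligned}\tag{22}
$$

We insert Eqs. (21) and (22) in Eq. (16), integrate over $\ln v$ at fixed $\rho$, and let $t\to\infty$. Since $g\ell w^2=cA/2$, the result is

$$
f(v_2)-f(v_1)\ge\int_{v_1}^{v_2}\frac{dv}{v}\left[3\lambda-\left(\frac{cA}{12\Delta\lambda}\right)^{1/2}\left(4\lambda+\frac{\lambda}{2\ell}+gW\right)^2\right].\tag{23}
$$

This holds for every $\rho$, every temperature and every $\lambda>0$.

Now let $\rho\to0$ with $A\le A_{\max}$. Then $1/\ell$ and $gW$ vanish, and

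$$
\frac1\kappa\ge3\lambda-16\lambda^{3/2}\left(\frac{cA_{\max}}{12\Delta}\right)^{1/2}.
$$

For $\lambda=3\Delta/(16cA_{\max})$ the right-hand side equals $\lambda$. This proves Eq. (6).

### C. Proof of Eq. (8)

A random-bond perturbation has no definite sign, so we first confine the weight of $\mathcal R$. In this subsection, $o(1)$ denotes terms whose average over the rectangle vanishes as $t\to\infty$ and then $\rho\to0$.

Take $\delta F=(-z-\lambda'|x|/\ell)_+$ with $\lambda'>0$, and write $\psi_x(s)=u_x(s)-m(s)$. Since $\tilde u\le u$, we have $-z_x(s)\le g[\psi_x(s)-v(t-s)]$. We integrate over $s$ in Eq. (17) and use Eq. (19). As $t\to\infty$, this bounds $\mathcal R[\delta F]$ by

$$
\left(\frac{cA}{24Tv\lambda'}\right)^{1/2}\left(gW+\frac{\lambda'}{2\ell}\right)^2=o(1).
$$

Next, $z_+\le z+\lambda'|x|/\ell+\delta F$. Equations (13) and (15), the latter with $\lambda=0$, give $\mathcal R[z_+]\le D_t+\lambda'+o(1)$. Hence, for $\lambda,N>0$,

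$$
\mathcal R[\mathbf 1_{z>\lambda}]\le\frac{D_t+\lambda'}{\lambda}+o(1),\qquad\mathcal R[\mathbf 1_{|x|>N\ell}]\le e^{-N}+o(1).\tag{24}
$$

Changing $\ln\alpha$ applies the force $F$ itself, so $\partial f_t/\partial\ln\alpha=-\mathcal R[F]$. Choose $K_j=1$ on the cells with $|x|\le N\ell$ and $y_j\ge m-\lambda/g-2$, and $K_j=0$ elsewhere.

The corresponding $\delta F$ equals $F$ wherever $|x|\le N\ell$ and $z\le\lambda$, and $|F-\delta F|\le F_*$ everywhere. The mean number of selected cells that are visited is at most $(2N\ell+1)(\lambda/g+W+2)$. Equations (16) and (24) therefore give

$$
\left|\frac{\partial f_t}{\partial\ln\alpha}\right|\le(cA_{\max}IN\lambda)^{1/2}+F_*e^{-N}+F_*\frac{D_t+\lambda'}{\lambda}+o(1).
$$

We average over the rectangle and let $t\to\infty$, $\rho\to0$ and $\lambda'\to0$, in this order:

$$
f_\alpha\le(cA_{\max}IN\lambda)^{1/2}+F_*e^{-N}+\frac{F_*}{\kappa\lambda}.\tag{25}
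$$

If $1/\kappa\le0$, letting $\lambda\to0$ and then $N\to\infty$ would force $f_\alpha=0$. Thus $1/\kappa>0$. Also $f_\alpha\le F_*$, because $\mathcal R[1]\le1$.

Choose $N=\ln(4F_*/f_\alpha)$ and $\lambda=4F_*/(\kappa f_\alpha)$. Each of the last two terms in Eq. (25) then equals $f_\alpha/4$, and Eq. (8) follows.

## VI. Crossovers and scaling of the roughness amplitude

### A. Finite observation length

Equation (23) also constrains the wall before the thermal regime is reached. At fixed $\rho$ it holds on every interval and for every rational $\lambda$. Therefore $f$ is differentiable at almost every $v$, and there $df/d\ln v$ is at least the integrand, for all $\lambda>0$. The choice $\lambda=3\Delta/(16cA)$ gives

$$
\frac{df}{d\ln v}\ge\frac{3\Delta}{16cA}\left[3-2(1+\varepsilon)^2\right],\qquad\varepsilon=\frac1{8\ell}+\frac{8c^2w^2W}{3\Delta\ell^3}.
$$

For $\ell\ge10$, at almost every $v$, at least one of the following must then hold:

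$$
w^2W>\frac{\Delta\ell^3}{27c^2},\qquad w^2\ge\frac{3\Delta\ell}{64c}\,\frac{d\ln v}{df}>0.\tag{26}
$$

When $W$ is comparable to $w$, the first alternative is the depinning bound $\zeta\ge1$ of Ref. [10]. The second is a thermal regime with the amplitude of Eq. (6), up to a factor of two. They meet at $\ell\sim(\Delta c)^{1/3}\,d\ln v/df$, a length that grows as the creep field decreases.

### B. Scaling estimates for random-bond creep

This subsection uses the standard scaling picture of creep and is not a proof.

An activated event has length $\ell_{\rm opt}$, displacement $w_{\rm opt}$ and barrier

$$
U\sim c\,w_{\rm opt}^2/\ell_{\rm opt}\sim f\,\ell_{\rm opt}w_{\rm opt}\propto H^{-1/4}.
$$

At larger scales, a moving wall is expected to feel random-bond disorder as a random field [2]. Suppose that the resisting force fluctuates by an amount of order $f$ between blocks of area $\ell_{\rm opt}w_{\rm opt}$. The generated field then has strength $\Delta_{\rm eff}\sim f^2\ell_{\rm opt}w_{\rm opt}\sim Uf$. With $\kappa\sim U/(Tf)$, Eq. (6) applied to the coarse-grained wall gives

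$$
A\gtrsim\frac{U^2}{cT}\propto H^{-1/2}.\tag{27}
$$

To estimate $A$ itself, we restore units in the result of Refs. [6,7], writing $\ell_{\rm av}\sim\ell_{\rm opt}(U/T)^{\nu_{\rm dep}}$. Matching the depinning and thermal regimes at $\ell_{\rm av}$ gives

$$
A\sim\frac{w_{\rm opt}^2}{\ell_{\rm opt}}\left(\frac{\ell_{\rm av}}{\ell_{\rm opt}}\right)^{2\zeta_{\rm dep}-1}\sim\frac{U^3}{cT^2}\propto H^{-3/4},\tag{28}
$$

which is consistent with Eq. (27).

In Ref. [4] the thermal branch of the structure factor is $\widetilde S(q/q_{\rm av})^{-2}$, with $\widetilde S\sim H^{-1/4}$ and $q_{\rm av}\sim H^{-1/4}$. These values imply $A\propto\widetilde Sq_{\rm av}^2\propto H^{-3/4}$. Equation (28) reproduces this exponent with field-independent microscopic parameters.

## VII. Discussion

The bounds have a simple origin. A wall segment of length $\ell$ relaxes while it advances by about $\ell^2/(c\kappa)$. When the velocity is very sensitive to the field, this distance is short. The segment then averages over little disorder, and its fluctuations are large.

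There are three limitations. First, the divergence as $v\to0$ is proved only with a random-field component. The disorder in Pt/Co/Pt is usually taken to be of random-bond type. For that case we have proved Eqs. (8) and (9), but Eqs. (27) and (28) remain scaling estimates.

Second, $A$ is the large-scale amplitude, and we have not computed the effective amplitude $B_0$ at one micrometer. The agreement with Ref. [4] is also only partial. Its exponents are approximate, and its fitted $\ell_{\rm av}$ increases with the field, whereas the scaling used in Eq. (28) gives $\ell_{\rm av}\propto H^{-13/12}$.

Third, the proofs concern harmonic elasticity and the steady state in a vanishing field gradient. We have not proved that this state is equivalent to motion at constant field.

Both $A$ and $\kappa$ can be measured on one sample, provided the images extend beyond $\ell_{\rm av}$. Equation (6) then gives an upper limit on the random-field strength, $\Delta\le16cA/(3\kappa)$. Equation (28) can be tested through its temperature dependence, since it predicts that walls become rougher on cooling at fixed field and pinning parameters.

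## VIII. Conclusion

We have proved that the large-scale roughness amplitude of a moving domain wall is bounded below by the logarithmic slope of its velocity-field curve. With any random-field component in Eq. (2), the amplitude is unbounded as the velocity vanishes, while the roughness at the Larkin scale stays bounded. A growing large-scale amplitude is therefore not, by itself, evidence for a field-dependent wall width or disorder length. For purely random-bond disorder a weaker bound holds, and proving the divergence as $H\to0$ remains open.

## Appendix A: The steady state

The difference of two solutions of Eq. (1) with the same noise obeys a linear equation with nonnegative off-diagonal coefficients. Ordered initial conditions and forces therefore give ordered solutions [14].

Let $u^{[s]}$ start from $u^-(s)$ at time $s$. Comparison gives $u^-\le u^{[s]}\le u^-+2F_*/g$. The lower bound implies that $u^{[s]}$ increases as $s$ decreases. Its limit $u$ as $s\to-\infty$ solves Eq. (1) and defines the steady state.

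A time shift by $\tau$, combined with a shift of the disorder by $v\tau$, preserves the law of the problem. Thus $\psi=u-m$ is stationary. Also $\tilde u=u^{[0]}\le u$, and $\tilde u(t)-vt$ has the law of $u^{[-t]}(0)$. Dominated convergence gives $f_t\to f$, $w_t\to w$, and the convergence of $B(r)$.

The field $u$ is a translation-covariant function of variables that are independent from site to site. Its correlations therefore decay with distance, and $B(r)\to2w^2$.

Averaging Eq. (1) gives $f=v-\langle F\rangle\le v+F_*$. To see that $f\ge0$, compare with the same construction at $\rho=0$, whose limit we call $u^{\min}$. The ramp is negative at negative times, so $u(0)\le u^{\min}(0)$. The reflection $u\to-u$ preserves the law of the disorder and maps $u^{\min}$ to the solution $u^{\max}\ge u^{\min}$ built from above. Hence $\langle u^{\min}\rangle\le0$, and $f=-g\langle u_x(0)\rangle\ge0$.

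Finally, the integral form of Eq. (1) is

$$
\psi(t)=\xi(t)+\int_0^\infty e^{s(c\nabla^2-g)}\big[F-\langle F\rangle\big](t-s)\,ds,\tag{A1}
$$

with $F$ evaluated along the wall. The field $F-\langle F\rangle$ is stationary, with variance at most $F_*^2$. On the band $|q|\ge q_0$, the propagator is bounded by $e^{-sc\hat q^2}$ and the spectrum of $\xi$ by $T/(c\hat q^2)$. The triangle inequality gives Eq. (9).

## Appendix B: The overshoot and the roughness function

*Bound on $W$.* By Eq. (A1), $|\psi-\xi|\le2F_*/g$, and $\xi_x$ is Gaussian with variance at most $T/g$. Whenever $|\psi|>4F_*/g$ we have $|\psi|\le2|\xi|$. Hence

$$
\langle|\psi|^5\rangle\le(4F_*/g)^3w^2+32\langle|\xi|^5\rangle.\tag{B1}
$$

This is always finite, and it is $O(g^{-7/2})$ when $A\le A_{\max}$.

Let $M=\sup_{0\le s\le1}|\psi_x(s)|$. On this interval, $\psi(s)$ is the sum of three terms: $e^{s(c\nabla^2-g)}\psi(0)$, a term bounded by $2F_*$, and a noise integral. The supremum of the noise integral has moments bounded uniformly for $g\le1$. The kernel of $e^{sc\nabla^2}$ is at most $e^{2c}$ times that of $e^{c\nabla^2}$. Thus

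$$
\langle M^5\rangle^{1/5}\le e^{2c}\langle|\psi|^5\rangle^{1/5}+C,
$$

with $C$ independent of $g\le1$. Dividing the past into unit intervals and using stationarity,

$$
\langle(\psi^*)_+^4\rangle\le\sum_{n\ge0}\langle(M-vn)_+^4\rangle\le\langle M^4\rangle+\frac{\langle M^5\rangle}{5v}.\tag{B2}
$$

So $W$ is finite and locally bounded in the parameters. When $A\le A_{\max}$ and $v\ge v_1$, we obtain $gW=O(g^{1/8})\to0$.

*Bound on $B(r)$.* Assume the hypotheses of Sec. III A. Let $r=\lceil10\ell\rceil$, and let $\mathcal R_r$ be the response of site $r$. Applying the argument for Eq. (16) to $\tilde u_0-\tilde u_r$ bounds $\mathcal R[\delta F]-\mathcal R_r[\delta F]$, with $B(r)^{1/2}$ in place of $w$.

We keep the coefficients of Eq. (20) and split them as $K=K'+K''$, where

$$
K''=\left[g(y-m)-\lambda-\lambda(|x|/\ell-5)_+\right]_+,\qquad0\le K'\le5\lambda\,\mathbf 1_{|x|\le5\ell}.
$$

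By Eq. (13), $K'$ contributes at most $\tfrac52e^{-5}\lambda<0.02\lambda$ to $\mathcal R_r$ as $\ell\to\infty$.

For $K''$ and $\ell\ge1$, the sum in Eq. (22) is at most $11\ell(gW)^4/(3g\lambda)$. Indeed, with $X=g(\psi_0^*+3)$, at most $11\ell X_+/\lambda$ values of $x$ contribute, each at most $X_+^3$. By Eq. (16), the contribution of $K''$ to $\mathcal R_r$ vanishes in the large-scale limit.

Let $\mathcal B$ be the lower limit, as $\rho\to0$, of the supremum of $B(r)/\ell$ over $[v_1,v_2]$. The steps leading to Eq. (23) now give

$$
\frac1\kappa\ge2.98\,\lambda-16\lambda^{3/2}\left(\frac{c\mathcal B}{6\Delta}\right)^{1/2}.
$$

Maximizing over $\lambda$,

$$
\mathcal B\ge\frac{2.98^3}{288}\,\frac{\Delta\kappa}{c}>\frac{\Delta\kappa}{11c}.\tag{B3}
$$
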